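\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
\textbf{\LARGE On Separation of Variables for Reflection Algebras\\[6pt] beyond Generic Parameters}
\vspace{30pt}
\end{center}
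\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{itemize}
\item[ ] \textbf{Abstract:} Maillet and Niccoli constructed Separation of Variables (SoV) bases for the fundamental representations of the $Y(gl_n)$ reflection algebra for almost all values of the parameters, and described the transfer matrix spectrum in ranks one and two. We replace genericity by explicit conditions, in every rank. For a class of boundary matrices containing the generic ones, we factorize the determinant of the SoV co-vectors, prove that the spectrum is simple, and characterize it completely by a first order functional system. The last two results allow coinciding inhomogeneities and so cover the homogeneous chain. For arbitrary diagonalizable boundary matrices, away from finitely many explicit resonances, we prove that the spectrum is simple, and that an SoV basis exists, exactly when the two matrices have finitely many common invariant subspaces. When the two matrices act completely reducibly, every eigenspace is an irreducible representation of the residual symmetry group.
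\end{itemize}

\tableofcontents

\section{Introduction}

This article concerns the transfer matrix of the open $gl_n$ spin chain \cite{Che84,Skl88} at prescribed, rather than generic, values of its parameters. In rank one and for generic inhomogeneities, the spectrum with general boundary fields is known from the Separation of Variables (SoV) \cite{Nic12,FKN14,KMN14}, and this case remains under active study \cite{NT26,BBR26}. Completeness in the homogeneous limit is raised as a question in \cite{KMN14}, and the argument for it in \cite{CYSW15} takes the non-degeneracy of the spectrum as an input. In higher rank an Ansatz for the eigenvalues was proposed in \cite{CYSW14}.

The closest earlier work is that of Maillet and Niccoli \cite{MN19}. Following the method of \cite{MN18}, they generate co-vectors by acting on a fixed one with powers of the transfer matrix evaluated at the inhomogeneities. Their Theorem 5.1 states that this gives a basis, for any $n$, for almost all values of the parameters. They also obtain generic simplicity and diagonalizability, and they characterize the spectrum for $n=2,3$. Their proof sends the inhomogeneities to infinity. It therefore does not locate the exceptional parameters, and it gives no information on the homogeneous chain.

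More is known for closed chains. The SoV basis was identified explicitly by Ryan and Volin \cite{RV19}, and simplicity and completeness without genericity assumptions are theorems of Mukhin, Tarasov and Varchenko \cite{MTV09,MTV14} and of Chernyak, Leurent and Volin \cite{CLV22}. We know of no such theorem for open chains with general boundaries, even in rank one.

Here we prove theorems of this kind in every rank. Let $A$ and $B$ be the matrices, with scalar squares, which define the two boundaries. We first consider a class of pairs that we call regular. It contains all pairs of involutions for which $AB$ has simple spectrum. For these pairs we give a product formula for the determinant of the SoV co-vectors (Theorem \ref{th:det}), prove the simplicity of the spectrum (Theorem \ref{th:cyclic}) and characterize all eigenvalues and eigenvectors (Theorem \ref{th:spec}). In the last two theorems the inhomogeneities need only avoid the hyperplanes \eqref{adm}, which allows the homogeneous chain. We then consider arbitrary involutions, under the non-resonance condition \eqref{nonres}. We determine exactly which pairs admit an SoV basis (Theorem \ref{th:crit}). If $AB$ is diagonalizable, we also show that the residual symmetry accounts for all degeneracies (Theorem \ref{th:sym}).

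The proofs use the known identification of the transfer matrix at the inhomogeneities with translations in an affine Weyl group \cite{Che92,Vla15}. Our use of divided differences is inspired by Peterson's commutative subalgebra of the affine nil-Hecke ring, see \cite{Lam08}. The idea of relating Bethe algebras to Cherednik algebras and Calogero--Moser systems is also not new: see \cite{MTV14b} and, for Gaudin magnets with boundary, \cite{VZZ19}.

Section 2 fixes the notation and expresses the transfer matrix through the affine Weyl group. Section 3 computes the determinant of the SoV basis. Section 4 identifies eigenvectors with certain intertwiners and derives the spectrum from this. Section 5 treats arbitrary involutions, and Section 6 lists what remains open. Two appendices contain the auxiliary linear algebra and the facts that we need on rational Cherednik algebras.

\section{Fundamental representations of the $Y(gl_n)$ reflection algebra}

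\subsection{Transfer matrix and boundary matrices}

Let $V=\C^n$, $\cH=V^{\otimes N}$, $\eta\neq0$ and $R_{ab}(\lambda)=\lambda+\eta P_{ab}$, where $P_{ab}$ is the permutation operator. Take $A,B\in\End V$ with $A^2=\epsilon^2$ and $B^2=\epsilon'^2$, where $\epsilon,\epsilon'\in\{0,\pm1\}$. The signs of $\epsilon$ and $\epsilon'$ are at our disposal. The boundary matrices are\footnote{In the notation of \cite{MN19}, $A=\mathcal M^{(-)}$, $B=-\mathcal M^{(+)}$, $\alpha=\zeta_-$ and $\beta=\zeta_++\frac\eta2\tr B$, and we have multiplied $K_\pm$ by $\zeta_\pm$. The shift $n\eta/2$ is printed there with the opposite sign. We use the sign required by the dual reflection equation for this $R$-matrix.}
\begin{equation}
K_-(\lambda)=\alpha+\lambda A,\qquad K_+(\lambda)=\beta-\tfrac\eta2\tr B+(\lambda+\tfrac{n\eta}2)B,
\end{equation}
where neither $(\alpha,\epsilon)$ nor $(\beta,\epsilon')$ is $(0,0)$. The commuting transfer matrices \cite{Skl88} are
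\begin{equation}
T(\lambda)=\tr_0\,K_{+,0}(\lambda)\,R_{0N}(\lambda-\xi_N)\cdots R_{01}(\lambda-\xi_1)\,K_{-,0}(\lambda)\,R_{01}(\lambda+\xi_1)\cdots R_{0N}(\lambda+\xi_N).
\end{equation}
We call $\xi\in\C^N$ \emph{admissible} if
\begin{equation}\label{adm}
\xi_a\pm\xi_b\notin\{\eta,-\eta\}\quad(a\ne b),\qquad \alpha^2\neq\epsilon^2\xi_a^2,\qquad \beta^2\neq\epsilon'^2\xi_a^2 .
\end{equation}
The homogeneous chain $\xi=0$ is admissible as soon as $\alpha\beta\neq0$. We call $\xi$ \emph{separated} if it is admissible and
\begin{equation}\label{sep}
\xi_a^2\neq\xi_b^2\quad(a\neq b),\qquad \xi_a\notin\{0,-n\eta/2\}.
\end{equation}

For a polynomial $t(\lambda)$, let $\cH_t$ be the space of vectors $v$ with $T(\lambda)v=t(\lambda)v$ for all $\lambda$. The spectrum is \emph{simple} if $\dim\cH_t\le1$ for all $t$. Let $\cB$ be the algebra generated by the coefficients of $T(\lambda)$. A co-vector $\langle S|$ is \emph{cyclic} if $\langle S|\cB=\cH^*$. The annihilator of $\langle S|\cB$ is $\cB$-invariant, so it contains an eigenvector unless it is zero. Hence $\langle S|$ is cyclic if and only if it vanishes on no eigenvector, and cyclic co-vectors exist if and only if the spectrum is simple. The SoV co-vectors of \cite{MN19} are
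\begin{equation}\label{sov}
\langle h_1,\dots,h_N|=\langle S|\prod_{a=1}^NT(\xi_a)^{h_a},\qquad 0\le h_a\le n-1 .
\end{equation}
If they form a basis, then $\langle S|$ is cyclic.

We regard $V$ as a module over the algebra generated by $A$ and $B$. The pair $(A,B)$ is \emph{regular} if $V^*$ is generated by an eigenco-vector $\langle s|$ of $A$ or of $B$. It is \emph{balanced} if $A,B$ are involutions and $|\tr A|+|\tr B|\le2$. We write $V_x$ for the generalized eigenspace of $AB$ with eigenvalue $x$. The next lemma is proved in Appendix A.

\begin{lemma}\label{lem:pairs}
Let $A$ and $B$ be involutions.

i) If each eigenvalue of $AB$ has a single Jordan block, the pair is regular.

ii) The following conditions are equivalent, and imply that the pair is balanced:
\begin{itemize}
\item[(a)] $A$ and $B$ have finitely many common invariant subspaces;
\item[(b)] $V$ contains no direct sum of two submodules with a common composition factor;
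\item[(c)] for each eigenvalue $x$, either $V_x$ is a single Jordan block of $AB$, or $x=\pm1$ and $V_x$ is a plane on which $A$ is non-scalar and $B=xA$.
\end{itemize}

iii) A balanced pair has the same composition factors as some regular pair.
\end{lemma}

\subsection{Affine Weyl group action and the transfer matrix}

We now replace the inhomogeneities by indeterminates $z_1,\dots,z_N$, and keep the letter $\xi$ for their numerical values. Let $W_0$ be the group of signed permutations of the $z_a$. Let $\cR$ be obtained from $\C[z]$ by inverting all $\eta\pm z_a\pm z_b$ ($a\ne b$), $\alpha\pm\epsilon z_a$ and $\beta\pm\epsilon'z_a$, so that its elements can be evaluated at any admissible $\xi$. Put $\cR_0=\cR^{W_0}$ and $\cM=\cR\otimes\cH^*$. To each $i\in\{0,\dots,N\}$ we attach the following data:
\begin{equation}
\begin{array}{c|ccccc}
 & r_i&\gamma_i&g_i&k_i&\epsilon_i\\\hline
i=0& z_1\mapsto-z_1&-z_1&A_1&\alpha&\epsilon\\
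0<i<N& z_i\leftrightarrow z_{i+1}&z_i-z_{i+1}&P_{i,i+1}&\eta&1\\
i=N& z_N\mapsto-z_N&z_N&B_N&\beta&\epsilon'
\end{array}
\end{equation}
With $\partial_i=\gamma_i^{-1}(1-r_i)$, define operators on $\cM$ by
\begin{equation}
\sigma_iF=(r_iF)\,\frac{k_i+\gamma_ig_i}{k_i+\epsilon_i\gamma_i},\qquad \pi_iF=(r_iF)\,g_i-k_i\partial_iF .
\end{equation}
On constant co-vectors, $\pi_i$ is right multiplication by $g_i$. For $f\in\cR$ we have
\begin{gather}
(k_i+\epsilon_i\gamma_i)\sigma_i=k_i+\gamma_i\pi_i,\label{sigpi}\\
\pi_i(fF)=(r_if)\,\pi_iF-k_i(\partial_if)\,F.\label{leib}
\end{gather}
The rule \eqref{leib} implies that $\pi_i^2$ is $\cR$-linear. Hence $\pi_i^2=\epsilon_i^2$.

Let $W=W_0\ltimes\Z^N$ be the affine Weyl group generated by the reflections
\[
\hat r_0:m_1\mapsto-m_1,\qquad \hat r_i:m_i\leftrightarrow m_{i+1},\qquad \hat r_N:m_N\mapsto1-m_N
\]
in the walls of the alcove $0<m_1<\dots<m_N<1/2$ of $\mathbb R^N$. Unitarity, the Yang--Baxter equation and the reflection equations for $\alpha+\lambda A$ and $\beta+\lambda B$ say precisely that $\hat r_i\mapsto\sigma_i$ is an action of $W$ \cite{Che92}. The translation by the $a$-th unit vector acts by
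\begin{equation}\label{Y}
Y_a=\sigma_a\cdots\sigma_{N-1}\,\sigma_N\,\sigma_{N-1}\cdots\sigma_1\,\sigma_0\,\sigma_1\cdots\sigma_{a-1}.
\end{equation}
The $Y_a$ commute and are $\cR$-linear. We shall also use the polynomials
\begin{equation}
d(\lambda)=\prod_{a=1}^N(\lambda^2-z_a^2),\quad
\rho(\lambda)=(\alpha+\epsilon\lambda)\frac{d(\lambda+\eta)-d(\lambda)}{2\lambda+\eta},\quad
\omega(\lambda)=(\beta+\epsilon'\lambda)\rho(\lambda),
\end{equation}
and we keep these symbols after setting $z=\xi$. Note that $\deg\rho<2N$ and that
\begin{equation}\label{rho}
\rho(z_a)=\eta(\alpha+\epsilon z_a)\prod_{b\neq a}(z_a-z_b+\eta)(z_a+z_b+\eta)
\end{equation}
is a unit of $\cR$. The following proposition repackages known special values of the transfer matrix; compare \cite{CYSW14,Vla15} and \cite[Lemma 4.1]{MN19}.

\begin{proposition}\label{prop:T}
Right multiplication by $T(\lambda)$ commutes with $\sigma_0,\dots,\sigma_{N-1}$. Moreover
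\begin{equation}\label{Theta}
T(\lambda)=d(\lambda)\tr\big(K_+(\lambda)K_-(\lambda)\big)+(2\lambda+n\eta)\,\Theta(\lambda),
\end{equation}
where $\Theta$ is a polynomial in $z$ and $\lambda$, of degree at most $2N$ in $\lambda$, such that
\begin{equation}\label{values}
\Theta(0)=\omega(0),\qquad F\,\Theta(\pm z_a)=\omega(\pm z_a)\,Y_a^{\pm1}F\quad(F\in\cM).
\end{equation}
\end{proposition}

\begin{proof}
For $i<N$, the Yang--Baxter and reflection equations give
$(r_iT)(k_i+\gamma_ig_i)=(k_i+\gamma_ig_i)T$. This is the first claim.

If $X_0$ acts trivially on site $a$, then
\[
\tr_0R_{0a}(\lambda-z_a)X_0R_{0a}(\lambda+z_a)=(\lambda^2-z_a^2)\tr_0X_0+\eta(2\lambda+n\eta)X_a .
\]
As $K_+(-n\eta/2)$ is scalar, it follows that $T-d\tr(K_+K_-)$ vanishes at $\lambda=-n\eta/2$. This difference has degree at most $2N+1$, which gives \eqref{Theta}. Unitarity gives $T(0)=n\alpha\beta\,d(\eta)$, that is, $\Theta(0)=\omega(0)$.

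At $\lambda=z_N$ we use $R_{0N}(0)=\eta P_{0N}$ and
$\tr_0K_{+,0}(\lambda)P_{0N}R_{0N}(2\lambda)=(2\lambda+n\eta)(\beta+\lambda B_N)$. We obtain
\begin{align*}
\Theta(z_N)={}&\eta\,R_{N,N-1}(z_N-z_{N-1})\cdots R_{N1}(z_N-z_1)\,(\alpha+z_NA_N)\\
&\times R_{N1}(z_N+z_1)\cdots R_{N,N-1}(z_N+z_{N-1})\,(\beta+z_NB_N).
\end{align*}
Writing out \eqref{Y} shows that $\omega(z_N)Y_N$ is right multiplication by this matrix. Conjugation by the group generated by $\sigma_0,\dots,\sigma_{N-1}$ gives the other values.
\end{proof}

\begin{corollary}\label{cor:funct}
i) If $V'$ is a submodule or a quotient of $V$, then $\Theta(\lambda)$ induces on $V'^{\otimes N}$ the operator $\Theta(\lambda)$ of the chain built on $V'$ with the same $\eta,\alpha,\beta,\xi$.

ii) Exchanging $(\alpha,A,\epsilon)$ with $(\beta,B,\epsilon')$ and replacing $\xi_a$ by $-\xi_{N+1-a}$ conjugates $\Theta(\lambda)$ by the reversal of the sites. It sends $Y_a$ to $Y_{N+1-a}^{-1}$.
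\end{corollary}

\begin{proof}
The $2N+1$ values \eqref{values} determine $\Theta$ by interpolation, and they are given by expressions in $A_a,B_a,P_{ab}$ that do not involve $n$. The substitution in ii) exchanges $\sigma_i$ with $\sigma_{N-i}$ and fixes $\omega$. This proves both claims over $\C(z)$, hence for all $\xi$, since $\Theta$ is polynomial in $z$.
\end{proof}

By ii), for a regular pair we may assume that the generating co-vector satisfies
\begin{equation}\label{s}
\langle s|A=\epsilon\langle s| .
\end{equation}

\section{SoV basis for regular boundary matrices}

Put $\nu=n(n-1)/2$ and $\kappa=n(n-1)(2n-1)/6$. Determinants of co-vectors are taken in a fixed basis of $V^*$ and in the corresponding tensor basis of $\cH^*$.

\begin{theorem}\label{th:det}
Let $(A,B)$ be regular, with generating co-vector $\langle s|$, and let $\langle S|=\langle s|^{\otimes N}$. Then the co-vectors \eqref{sov} form a basis for every separated $\xi$.

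More precisely, assume \eqref{s} and let $D(x)$ be the determinant of the $n$ co-vectors $\langle s|\big((\alpha+xA)(\beta+xB)\big)^h$, $0\le h<n$. Then $D(x)$ is a non-zero constant times a product of powers of $x$, $\alpha\pm\epsilon x$ and $\beta\pm\epsilon'x$. For all $\xi$, the determinant of the co-vectors \eqref{sov} equals
\begin{equation}\label{det}
\pm\prod_{a}\Big[\eta^\nu(2\xi_a+n\eta)^\nu D(\xi_a)\Big]^{n^{N-1}}\prod_{a<b}E(\xi_a,\xi_b)^{\,n^{N-2}},
\end{equation}
where
\begin{equation}
E(x,y)=(x^2-y^2)^\kappa(x-y+\eta)^{\kappa}(y-x+\eta)^{\kappa+\nu}(x+y+\eta)^{\kappa+2\nu}(x+y-\eta)^{\kappa-\nu}.
\end{equation}
\end{theorem}

\begin{proof}
We adapt the triangularity argument familiar from non-symmetric Macdonald polynomials \cite{Mac03}.

\emph{A basis of $V^*$.} Put $e_0=\langle s|$, $e_1=\langle s|B$, $e_2=\langle s|BA$, $e_3=\langle s|BAB$, and so on. The span of $e_0,\dots,e_j$ is stable under $A$ for even $j$ and under $B$ for odd $j$. If it contains $e_{j+1}$, it is stable under both. Hence $e_0,\dots,e_{n-1}$ is a basis of $V^*$.

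For the moment treat all the $e_j$ as linearly independent. This gives an infinite dimensional module which maps onto $V^*$, and for which the $\sigma_i$ still define an action of $W$. Relabel its basis by $f_m=e_{2m-1}$ for $m>0$ and $f_m=e_{-2m}$ for $m\le0$. For $m\in\Z^N$ put $f_m=f_{m_1}\otimes\dots\otimes f_{m_N}$. Then $f_mg_i$ is always a multiple of $f_{\hat r_im}$. Moreover $f_{\hat r_im}\,g_i=f_m$ if the $i$-th wall strictly separates $m$ from the alcove.

\emph{Triangularity.} Put $\Phi_m=Y_1^{m_1}\cdots Y_N^{m_N}\langle S|$. Since $\sigma_0,\dots,\sigma_{N-1}$ fix $\langle S|$, we have $\sigma_i\Phi_m=\Phi_{\hat r_im}$ for all $i$. Let $\mathcal I(m)$ be the set of reflection hyperplanes of $W$ that strictly separate $m$ from the alcove, and let $\ell(m)$ be their number. We claim that
\begin{equation}\label{tri}
\Phi_m\in b_mf_m+\sum_{\ell(m')<\ell(m)}\cR f_{m'},\qquad b_m=\prod_{H\in\mathcal I(m)}\frac{\gamma_H}{k_H+\epsilon_H\gamma_H}.
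\end{equation}
Here $\gamma_H\in\{\pm z_a,\pm z_a\pm z_b\}$ is the normal of $H$ pointing away from the alcove, and $(k_H,\epsilon_H)=(k_i,\epsilon_i)$ if $H$ is conjugate to the $i$-th wall. The claim is clear for $m=0$. If $m\ne0$, then $\mathcal I(m)$ contains a wall $H_i$ and is the disjoint union of $\{H_i\}$ and $\hat r_i\mathcal I(\hat r_im)$. Also $\ell(\hat r_im')\le\ell(m')+1$ for all $m'$. Applying $\sigma_i$ to \eqref{tri} for $\hat r_im$ therefore gives \eqref{tri} for $m$.

Let $I_j\subset\Z$ be the set of new labels of $e_0,\dots,e_j$. For odd $j$, the box $I_j^N$ is stable under the group generated by $\hat r_1,\dots,\hat r_N$, and each of its orbits meets $I_{j-1}^N$. For even $j>0$ the same holds with $\hat r_0,\dots,\hat r_{N-1}$. By induction on $j$, if $m\in I_j^N$ then $\Phi_m$ involves only $f_{m'}$ with $m'\in I_j^N$.

Now take $I=I_{n-1}=\{-q,\dots,p\}$, where $p=\lfloor n/2\rfloor$ and $q=n-1-p$, and return to $V^*$. We have shown that the $\Phi_m$, $m\in I^N$, have determinant $\prod_{m\in I^N}b_m$ in the basis $(f_m)_{m\in I^N}$. We may use this basis, since both sides of the claimed identity transform alike under a change of basis of $V^*$.

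\emph{Counting the factors.} By Proposition \ref{prop:T}, $T(z_a)$ acts as $(2z_a+n\eta)\omega(z_a)Y_a$. Writing $h_a=m_a+q$, the required determinant is
\begin{equation}\label{three}
\pm\prod_{m\in I^N}b_m\cdot\prod_a(\det Y_a)^q\cdot\prod_a\big[(2z_a+n\eta)\omega(z_a)\big]^{\nu n^{N-1}} .
\end{equation}
By \eqref{Y}, the matrix of $Y_a$ is a product of the two normalized boundary factors at $z_a$ and, for each $b\ne a$, of the two normalized $R$-matrices with arguments $u=z_a\pm z_b$. Each of the latter has determinant $\big((u-\eta)/(u+\eta)\big)^{\nu n^{N-2}}$.

For $N=1$, the expression \eqref{three} equals $\pm\eta^\nu(2z+n\eta)^\nu D(z)$, which proves the statement on $D$. For any $N$, the factors of \eqref{three} attached to the single variable $z_a$ are those of the case $N=1$, raised to the power $n^{N-1}$.

Fix $a<b$ and write $x_+=\max(x,0)$. The numbers of hyperplanes in $\mathcal I(m)$ with normals $z_a-z_b$, $z_b-z_a$, $z_a+z_b$, $-z_a-z_b$ are respectively
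\[
(m_a-m_b)_+,\qquad(m_b-m_a-1)_+,\qquad(m_a+m_b-1)_+,\qquad(-m_a-m_b)_+ .
\]
Their sums over $(m_a,m_b)\in I^2$ are $\binom{n+1}3$, $\binom n3$, $\binom{2p+1}3$, $\binom{2q+2}3$. We have $\{2p+1,2q+2\}=\{n,n+1\}$ and $\binom{n+1}3+\binom n3=\kappa$. So, in units of $n^{N-2}$, both $z_a-z_b$ and $z_a+z_b$ occur with exponent $\kappa$. Using \eqref{rho}, the other exponents in the three products of \eqref{three} are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|c}
\text{factor}&\text{first}&\text{second}&\text{third}&\text{total}\\\hline
z_a-z_b+\eta&-\binom{n+1}3&0&n\nu&\kappa\\
z_b-z_a+\eta&-\binom n3&0&n\nu&\kappa+\nu\\
z_a+z_b+\eta&-\binom{2p+1}3&-2q\nu&2n\nu&\kappa+2\nu\\
z_a+z_b-\eta&-\binom{2q+2}3&2q\nu&0&\kappa-\nu
\end{array}
\]
This proves \eqref{det} as a polynomial identity, and hence the basis property under \eqref{s}.

If instead $\langle s|$ is an eigenco-vector of $B$, apply Corollary \ref{cor:funct} ii). For separated $\xi$ it shows that the co-vectors $\prod_aY_a^{-h_a}\langle S|$ form a basis. Acting with the invertible operator $\prod_aY_a^{n-1}$ gives the claim.
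\end{proof}

\section{Transfer matrix spectrum for all admissible inhomogeneities}

By \eqref{det}, the SoV basis collapses when inhomogeneities coincide. We now give a description of the eigenvectors that survives there. Throughout this section $\xi$ is admissible.

\subsection{Eigenvectors as intertwiners}

By \eqref{values} we can write $\Theta(\lambda)=\beta\rho(\lambda)+\lambda C(\lambda)$ with $C(\lambda)=\sum_{j<2N}C_j\lambda^j$. Every eigenvalue is therefore of the form
\begin{equation}\label{t}
t(\lambda)=d(\lambda)\tr\big(K_+(\lambda)K_-(\lambda)\big)+(2\lambda+n\eta)\theta(\lambda),\quad
\theta(\lambda)=\beta\rho(\lambda)+\lambda c(\lambda),\quad\deg c<2N .
\end{equation}
Let $L$ be the quotient of $\cR$ by the ideal generated by the elements of $\cR_0$ that vanish at $\xi$. The monomials $\prod_az_a^{j_a}$ with $j_a<2a$ form a basis of $\cR$ over $\cR_0$. Hence $\dim L=|W_0|$, and the subalgebra $U\subset L$ generated by $z_N$ is isomorphic to $\C[\lambda]/(d)$. Also $L^{W_0}=\C$, by averaging. Given $t$ of the form \eqref{t}, define operators on $L$ by
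\begin{equation}\label{piL}
\pi_i=\epsilon_ir_i-k_i\partial_i\quad(i<N),\qquad \pi_N=\frac{c(z_N)}{\rho(z_N)}\,r_N-\beta\,\partial_N .
\end{equation}
They obey the rule \eqref{leib}. By an \emph{intertwiner} we mean a linear map $\phi:\cH^*\to L$ such that $\phi(eg_i)=\pi_i\phi(e)$ for all $e\in\cH^*$ and $0\le i\le N$.

\begin{proposition}\label{prop:key}
For any pair $(A,B)$ and any $t$ of the form \eqref{t}, the formula $\langle e|v\rangle=\phi(e)(\xi)$ defines an isomorphism $\phi\mapsto v$ from the space of intertwiners onto $\cH_t$. If $\cH_t\ne0$, then $\pi_N^2=\epsilon'^2$ on $L$.
\end{proposition}

\begin{proof}
Let $\cM_0$ be the set of $F\in\cM$ fixed by $\sigma_0,\dots,\sigma_{N-1}$. By \eqref{sigpi}, this means $\pi_iF=\epsilon_iF$ for $i<N$. We first show that
\begin{equation}\label{descent}
\cM=\cR\otimes_{\cR_0}\cM_0 .
\end{equation}
The algebra $\C(z)\rtimes W_0$ acts on $\C(z)\otimes\cH^*$, with $r_i$ acting as $\sigma_i$ for $i<N$. The element $\partial_i$ then acts as
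$\gamma_i^{-1}(1-\sigma_i)=(k_i+\epsilon_i\gamma_i)^{-1}(\epsilon_i-\pi_i)$, which preserves $\cM$. By Demazure's theorem \cite{Dem73}, $\cR$ and $\partial_0,\dots,\partial_{N-1}$ generate the full matrix algebra $\End_{\cR_0}(\cR)$. Thus $\cM$ is a module over this matrix algebra. The symmetrizer of $W_0$ is the rank one idempotent projecting $\cR$ onto $\cR_0$, and its image in $\cM$ is $\cM_0$. This gives \eqref{descent}.

Next, by Proposition \ref{prop:T}, the $C_j$ preserve $\cM_0$. For $F\in\cM_0$ we have $Y_NF=\sigma_NF$, so \eqref{values} and \eqref{sigpi} give $F\Theta(z_N)=\rho(z_N)(\beta+z_N\pi_N)F$. Equivalently,
\begin{equation}\label{key}
\rho(z_N)\,\pi_NF=\sum_{j<2N}z_N^j\,FC_j\qquad(F\in\cM_0).
\end{equation}

By \eqref{leib}, intertwiners are exactly the restrictions to $\cH^*$ of the $\cR$-linear maps $\cM\to L$ that commute with all the $\pi_i$. For $v\in\cH$, use \eqref{descent} to define an $\cR$-linear map by
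\[
\phi_v(fF)=\langle F(\xi)|v\rangle\,f\qquad(f\in\cR,\ F\in\cM_0).
\]
It commutes with $\pi_0,\dots,\pi_{N-1}$ and satisfies $\phi_v(e)(\xi)=\langle e|v\rangle$.

Conversely, let $\phi$ be $\cR$-linear and commute with $\pi_0,\dots,\pi_{N-1}$. On $L$ we have $\pi_i-\epsilon_i=-(k_i+\epsilon_i\gamma_i)\partial_i$ for $i<N$, and $k_i+\epsilon_i\gamma_i$ is invertible. So $\phi(\cM_0)\subset L^{W_0}=\C$, and $\phi=\phi_v$ for the vector $v$ defined by $\langle e|v\rangle=\phi(e)(\xi)$.

Finally, by \eqref{leib}, $\phi_v$ commutes with $\pi_N$ if and only if it does so on $\cM_0$. By \eqref{key} and \eqref{piL}, this means
\[
\sum_{j<2N}z_N^j\langle F(\xi)|C_j|v\rangle=c(z_N)\langle F(\xi)|v\rangle\qquad\text{for all }F\in\cM_0 .
\]
The powers $z_N^j$, $j<2N$, are independent in $L$, and the $F(\xi)$ span $\cH^*$ by \eqref{descent}. The condition is therefore $C(\lambda)v=c(\lambda)v$, that is, $v\in\cH_t$.

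If $0\neq v\in\cH_t$, then $\phi_v:\cM\to L$ is onto, so the relation $\pi_N^2=\epsilon'^2$ passes to $L$.
\end{proof}

\begin{theorem}\label{th:cyclic}
Let $(A,B)$ be regular, with generating co-vector $\langle s|$. For every admissible $\xi$, the co-vector $\langle S|=\langle s|^{\otimes N}$ is cyclic and $T(\lambda)$ has simple spectrum.
\end{theorem}

\begin{proof}
We may assume \eqref{s}, so that $\langle S|\in\cM_0$. For an eigenvector $v$, $\phi_v(\langle S|)$ is then the constant $\langle S|v\rangle$. The co-vector $\langle S|$ generates $\cH^*$ under the $g_i$. So $\langle S|v\rangle=0$ would force $\phi_v=0$, and hence $v=0$.
\end{proof}

\subsection{Functional equations for the spectrum}

Define operators on $L$ by
\begin{equation}\label{AB}
\sA_1=\pi_0,\qquad\sA_{a+1}=\pi_a\sA_a\pi_a,\qquad\sB_N=\pi_N,\qquad\sB_a=\pi_a\sB_{a+1}\pi_a .
\end{equation}
An intertwiner carries right multiplication by $A_a$ and $B_a$ to $\sA_a$ and $\sB_a$.

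\begin{lemma}\label{lem:braid}
Suppose that $\pi_N^21=\epsilon'^2$ in $L$. Then the operators \eqref{piL} satisfy $\pi_i^2=\epsilon_i^2$ and the braid relations of $W$. Consequently $\pi_1,\dots,\pi_{N-1}$ generate an action of the symmetric group which permutes the $\sA_a$ and the $\sB_a$ according to their indices, and any two of the operators \eqref{AB} with different indices commute.
\end{lemma}

\begin{proof}
The operators $\pi_i^\circ=\epsilon_ir_i-k_i\partial_i$, $0\le i\le N$, satisfy these relations. Indeed, each relation involves a finite reflection group of rank at most two, and holds in the polynomial representation of its graded Hecke algebra \cite{Lus89}. The case $\epsilon_i=0$ follows by rescaling and continuity. This settles the relations among $\pi_0,\dots,\pi_{N-1}$. For $N\ge2$, $\pi_0$ and $\pi_N$ commute because they involve different variables.

Since $\pi_N^2$ is $L$-linear, it equals $\epsilon'^2$. So for any polynomial $f$, the element $\psi(z_N)=(\pi_N+\epsilon')f(z_N)$ of $U$ satisfies $\pi_N\psi=\epsilon'\psi$. Let $x$ be a root of $d$. If $x\ne0$, then $\psi(x)$ is a combination of $f(x)$ and $f(-x)$ in which $f(x)$ has coefficient $\epsilon'-\beta/x$. If $x=0$, it is a combination of $f(0)$ and $f'(0)$ in which $f'(0)$ has coefficient $-2\beta$. These coefficients are non-zero by \eqref{adm}, so we can choose $f$ such that $\psi$ is a unit.

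The symmetric unit $\chi=\prod_a\psi(z_a)$ commutes with $\pi_1,\dots,\pi_{N-1}$, and \eqref{leib} gives $\pi_N=\chi\,\pi_N^\circ\,\chi^{-1}$. This proves the relations among $\pi_1,\dots,\pi_N$. For the last assertion, conjugate by permutations the relations $[\sA_1,\sA_2]=[\sB_{N-1},\sB_N]=[\sA_1,\sB_N]=0$, which are among the braid relations.
\end{proof}

\begin{lemma}\label{lem:A}
If $g$ is a polynomial of degree less than $2N$, then
\begin{equation}\label{aform}
\sA_N\frac{g(z_N)}{\rho(z_N)}=\frac{\tilde g(z_N)}{\rho(z_N)},\qquad
\tilde g(\lambda)=\frac{(2\alpha-\epsilon\eta)g(\lambda)-2(\alpha+\epsilon\lambda)g(-\lambda-\eta)}{2\lambda+\eta}.
\end{equation}
Here $\tilde g$ is again a polynomial of degree less than $2N$, so $\sA_N$ preserves $U$.
\end{lemma}

\begin{proof}
It suffices to compute in $\C(z)$, where $\pi_0,\dots,\pi_{N-1}$ act by \eqref{piL}. Write $\sA_N=\Omega^{-1}\pi_0\Omega$ with $\Omega=\pi_1\cdots\pi_{N-1}$. Let $\mu$ be an auxiliary variable and put $J(\mu)=\prod_b(\mu+\eta-z_b)/(\mu-z_b)$. For $0<i<N$,
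\[
\pi_i\frac1{\mu-z_{i+1}}=\frac1{\mu-z_i}\,\frac{\mu+\eta-z_{i+1}}{\mu-z_{i+1}},\qquad\text{so}\qquad
\Omega\frac1{\mu-z_N}=\frac{J(\mu)}{\mu+\eta-z_1}.
\]
The last expression depends on $z_1$ only through the factor $1/(\mu-z_1)$. Applying $\pi_0$ to it gives
\[
J(\mu)\frac{\epsilon(\mu-z_1)+2\alpha}{(\mu+\eta-z_1)(\mu+z_1)}
=\frac{J(\mu)}{2\mu+\eta}\left[\frac{2\alpha-\epsilon\eta}{\mu+\eta-z_1}+\frac{2(\alpha+\epsilon\mu)}{\mu+z_1}\right].
\]
The symmetric function $J$ commutes with $\Omega$, and $J(\mu)/J(-\mu-\eta)=d(\mu+\eta)/d(\mu)$. Using the formula for $\Omega$ at $\mu$ and at $-\mu-\eta$, we obtain
\[
\sA_N\frac1{\mu-z_N}=\frac{2\alpha-\epsilon\eta}{(2\mu+\eta)(\mu-z_N)}
+\frac{2(\alpha+\epsilon\mu)\,d(\mu+\eta)}{(2\mu+\eta)\,d(\mu)\,(\mu+\eta+z_N)} .
\]
Multiply by $g(\mu)/\rho(\mu)$ and sum the residues at the points $\mu=\pm z_b$. Since $\sA_N$ is a $\C(z)$-linear combination of elements of $W_0$, the left side gives the left side of \eqref{aform}. The first term on the right gives the first term of $\tilde g/\rho$. The last term has the same residues at these points as $2g(\mu)/\big(d(\mu)(\mu+\eta+z_N)\big)$, which has no residue at infinity. It therefore contributes
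\[
-\frac{2g(-z_N-\eta)}{d(z_N+\eta)}=-\frac{2(\alpha+\epsilon z_N)\,g(-z_N-\eta)}{(2z_N+\eta)\,\rho(z_N)} .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:spec}
Let $(A,B)$ be regular, with generating co-vector satisfying \eqref{s}, and let $\xi$ be admissible. The eigenvalues of $T(\lambda)$ are exactly the polynomials \eqref{t} for which there is a $V$-valued polynomial $\Psi(\lambda)$, of degree less than $2N$, such that
\begin{align}
\langle s|\Psi(\lambda)\rangle&=\rho(\lambda),\label{E0}\\
\big[2\alpha-\epsilon\eta-(2\lambda+\eta)A\big]\Psi(\lambda)&=2(\alpha+\epsilon\lambda)\,\Psi(-\lambda-\eta),\label{E1}\\
\theta(\lambda)\,\Psi(-\lambda)&\equiv\rho(-\lambda)(\beta+\lambda B)\,\Psi(\lambda)\pmod{\lambda\,d(\lambda)}.\label{E2}
\end{align}
The polynomial $\Psi$ is unique, and $c(\lambda)=\langle s|B|\Psi(\lambda)\rangle$. In the basis $e_0,\dots,e_{n-1}$ of Section 3, the eigenvector normalized by $\langle S|t\rangle=1$ has components
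\begin{equation}\label{evec}
\langle e_{j_1}\otimes\dots\otimes e_{j_N}|t\rangle=\Big(\prod_{a=1}^N\underbrace{\cdots\sB_a\sA_a\sB_a}_{j_a\ \mathrm{factors}}\;1\Big)(\xi).
\end{equation}
For separated $\xi$, its components in the SoV basis are $\prod_at(\xi_a)^{h_a}$.
\end{theorem}

\begin{proof}
The formula $\varphi(e)=\langle e|\Psi(z_N)\rangle/\rho(z_N)$ is a bijection between the polynomials $\Psi$ of degree less than $2N$ and the linear maps $\varphi:V^*\to U$. By \eqref{piL}, with $\lambda=z_N$,
\[
\pi_N\frac{g(\lambda)}{\rho(\lambda)}=\frac1{\rho(\lambda)\rho(-\lambda)}\cdot\frac{\theta(\lambda)g(-\lambda)-\beta\rho(-\lambda)g(\lambda)}{\lambda},
\]
where the last quotient is a polynomial. Together with Lemma \ref{lem:A}, this shows that \eqref{E0}--\eqref{E2} are respectively equivalent to
\begin{equation}\label{onesite}
\varphi(\langle s|)=1,\qquad\varphi(eA)=\sA_N\varphi(e),\qquad\varphi(eB)=\sB_N\varphi(e)\qquad(e\in V^*).
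\end{equation}
Since $\langle s|$ generates $V^*$, there is at most one such $\varphi$. The identity $\sB_N1=c/\rho$ gives the formula for $c$.

Let $t$ be an eigenvalue. By Theorem \ref{th:cyclic} there is an intertwiner with $\phi(\langle S|)=1$. Then $\varphi(e)=\phi(\langle s|^{\otimes(N-1)}\otimes e)$ satisfies \eqref{onesite}. It takes values in $U$, because $U$ contains $1$ and is stable under $\sA_N$ and $\sB_N$.

Conversely, let $\varphi$ satisfy \eqref{onesite}. Then $\pi_N^21=\varphi(\langle s|B^2)=\epsilon'^2$, so Lemma \ref{lem:braid} applies. For a non-commutative polynomial $w$ in $A$ and $B$, let $w^{(a)}$ be the operator on $L$ obtained by reversing its words and substituting $\sA_a$ and $\sB_a$. Set
\[
\phi\big(\langle s|w_1\otimes\dots\otimes\langle s|w_N\big)=w_1^{(1)}\cdots w_N^{(N)}1 .
\]
To see that this is well defined, suppose $\langle s|w=0$. Then $w^{(N)}1=\varphi(\langle s|w)=0$. The operators $\pi_1,\dots,\pi_{N-1}$ fix $1$, so $w^{(a)}1=0$ for all $a$. As the factors $w_a^{(a)}$ commute, the right side vanishes whenever one of the $\langle s|w_a$ does.

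By Lemma \ref{lem:braid}, $\phi$ is an intertwiner, and $\phi(\langle S|)=1$. Proposition \ref{prop:key} shows that $t$ is an eigenvalue and gives \eqref{evec}. The last statement follows from \eqref{sov}.
\end{proof}

\begin{corollary}\label{cor:bal}
For admissible $\xi$, the eigenvalues of $T(\lambda)$ for a balanced pair are given by Theorem \ref{th:spec}, applied to a regular pair with the same composition factors (after exchanging the two boundaries, if necessary).
\end{corollary}

\begin{proof}
Such a pair exists by Lemma \ref{lem:pairs} iii). The direct sum of the composition factors of any pair is a limit of conjugates of that pair. By continuity, the eigenvalues depend only on the composition factors.
\end{proof}

\textbf{Remark:} For $n=2$ and traceless $A,B$, the components of $\Psi$ along $e_0,e_1$ are $\rho$ and $c$. Equation \eqref{E1} becomes the crossing symmetry $t(\lambda)=t(-\lambda-\eta)$, and \eqref{E2} becomes the inversion relation $\theta(\lambda)\theta(-\lambda)\equiv\omega(\lambda)\omega(-\lambda)$ modulo $\lambda^2d(\lambda)$. Among the polynomials \eqref{t}, these two relations thus have no spurious solutions, even for the homogeneous chain.

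\section{Simplicity and diagonalizability for general boundary matrices}

In this section $A$ and $B$ are arbitrary involutions, and $G\subset GL(V)$ is the group of matrices commuting with both. Its diagonal action on $\cH$ commutes with $T(\lambda)$. We call the boundary parameters \emph{non-resonant} if
\begin{equation}\label{nonres}
\alpha+x\beta\notin\{0,\pm\eta,\dots,\pm(N-1)\eta\}\quad\text{for each $x\in\{1,-1\}$ that is an eigenvalue of $AB$}.
\end{equation}
Some such condition is needed: if $N=1$, $B=xA$ and $\alpha+x\beta=0$, then $T(\lambda)$ is scalar.

\subsection{Factorization of the eigenspaces}

Let $x$ be an eigenvalue of $AB$ and $1\le m\le N$. Let $\Gamma$ be the group of permutations of $m$ letters if $x\neq\pm1$, and of signed permutations if $x=\pm1$. Denote transpositions by $\sP_{ab}$ and sign changes by $\sA_a$, and put $\bar\sP_{ab}=\sA_a\sP_{ab}\sA_a$. The group acts on two sets of commuting variables $u_a$ and $p_a$, $1\le a\le m$. Let $\sH(m,x)$ be the subalgebra of $\C(u)[p]\rtimes\Gamma$ generated by $\Gamma$, the $u_a$ and the classical Dunkl operators
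\begin{equation}\label{dunkl}
y_a=p_a+\sum_{b\neq a}\frac{\eta}{u_a-u_b}\sP_{ab}+\bigg[\sum_{b\neq a}\frac{\eta}{u_a+u_b}\bar\sP_{ab}+\frac{\alpha+x\beta}{u_a}\sA_a\bigg],
\end{equation}
where the bracket is present only for $x=\pm1$. This is the rational Cherednik algebra of $\Gamma$ in its classical limit \cite{EG02}. The next lemma is deduced from known results in Appendix B.

\begin{lemma}\label{lem:rca}
Assume \eqref{nonres}. Every simple $\sH(m,x)$-module is the regular representation of $\Gamma$. If the $u_a$ act nilpotently on it, their common kernel is an irreducible $\Gamma$-module.
\end{lemma}

The algebra $\C[u]\rtimes\Gamma$ acts on $(V_x^*)^{\otimes m}$. Here $u_a$ is right multiplication by the nilpotent matrix $\log(A_aB_a/x)$, and $\sP_{ab},\sA_a$ are right multiplication by $P_{ab},A_a$.

\begin{proposition}\label{prop:fact}
Let $\xi$ be admissible, assume \eqref{nonres}, and let $t$ be an eigenvalue. There are eigenvalues $x_1,\dots,x_k$ of $AB$ with $x_i\ne x_j^{\pm1}$ for $i\neq j$, positive integers $m_j$ with sum $N$, simple $\sH(m_j,x_j)$-modules $L_j$ on which the $u_a$ are nilpotent, and a $G$-equivariant injection
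\begin{equation}\label{fact}
\cH_t\hookrightarrow\bigotimes_{j=1}^k\Hom_{\C[u]\rtimes\Gamma_j}\big((V_{x_j}^*)^{\otimes m_j},L_j\big),
\end{equation}
where $\Gamma_j$ is the group attached to $(m_j,x_j)$.
\end{proposition}

\begin{proof}
Let $\mathbf H$ be the algebra generated by $\C[z]$ and $\pi_0,\dots,\pi_N$, subject to the Coxeter relations of $W$ and to $\pi_if=(r_if)\pi_i-k_i(\partial_if)$. By Proposition \ref{prop:key} and Lemma \ref{lem:braid}, $L$ is an $\mathbf H$-module. In this proof $W_0$ denotes the group generated by $\pi_0,\dots,\pi_{N-1}$. Define $\sA_a,\sB_a\in\mathbf H$ by \eqref{AB}. The elements $X_a=\sB_a\sA_a$ commute, and $W_0$ permutes and inverts them.

We use the classical limit of the Dunkl--Cherednik representation for the root system $BC_N$ \cite{Che91,Opd95}, conjugated by the weight function so that the terms without reflections disappear. It is the homomorphism $\mathbf H\to\C(X)[p]\rtimes W_0$ which is the identity on $W_0$ and on the $X_a$, and sends $z_a$ to
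\begin{equation}\label{DC}
p_a+\frac{2(\alpha X_a+\beta)}{X_a-X_a^{-1}}\sA_a
+\eta\sum_{b\neq a}\Big[\frac{X_b}{X_a-X_b}\sP_{ab}+\frac{X_aX_b}{X_aX_b-1}\bar\sP_{ab}\Big]+\eta\sum_{b<a}\sP_{ab}.
\end{equation}
The products of a monomial in $X^{\pm1}$, an element of $W_0$ and a monomial in $z$ span $\mathbf H$. Their images have independent leading terms in $p$. So the homomorphism is injective, and $\C[X^{\pm1}]^{W_0}$ is central in $\mathbf H$.

Let $\mathbf x\in(\C^\times)^N$ be a joint eigenvalue of the $X_a$ on the image of a non-zero intertwiner. Its coordinates are eigenvalues of $AB$. Acting with $W_0$, we may assume that $\mathbf x$ consists of $m_1$ copies of $x_1$, then $m_2$ copies of $x_2$, and so on, with $x_i\ne x_j^{\pm1}$ for $i\ne j$. Its stabilizer is $\Gamma_{\mathbf x}=\prod_j\Gamma_j$. Let $L_{\mathbf x}\neq0$ be the corresponding generalized eigenspace in $L$.

We now localize, in the manner of \cite{Lus89,BE09}. Extend scalars from $\C[X^{\pm1}]^{W_0}$ to its completion at the orbit of $\mathbf x$. This extension is flat, so it preserves injectivity. The extended algebra $\hat{\mathbf H}$ acts on $\sum_{w\in W_0}wL_{\mathbf x}$, and contains the product of the rings of formal power series at the points of the orbit. Let $1_{\mathbf x}$ be the idempotent of the factor at $\mathbf x$. This factor is $\C[[u]]$, where $X_a=\mathbf x_ae^{u_a}$. For $w\in W_0\setminus\Gamma_{\mathbf x}$ we have $1_{\mathbf x}w1_{\mathbf x}=0$. Hence
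\[
\C[[u]]\rtimes\Gamma_{\mathbf x}\ \subset\ 1_{\mathbf x}\hat{\mathbf H}1_{\mathbf x}\ \subset\ \mathrm{Frac}\big(\C[[u]]\big)[p]\rtimes\Gamma_{\mathbf x},
\]
and the middle algebra acts on $L_{\mathbf x}$.

The element $1_{\mathbf x}z_a1_{\mathbf x}$ is obtained from \eqref{DC} by keeping only the reflections in $\Gamma_{\mathbf x}$. Modulo $\C[[u]]$, the coefficients of $\sP_{ab}$, $\bar\sP_{ab}$ and $\sA_a$ that remain are $\eta/(u_a-u_b)$, $\eta/(u_a+u_b)$ and $(\alpha+\mathbf x_a\beta)/u_a$. So the middle algebra contains the operators \eqref{dunkl}, and $L_{\mathbf x}$ is a module over $\bigotimes_j\sH(m_j,x_j)$.

By Lemma \ref{lem:rca}, each composition factor of $L_{\mathbf x}$ has dimension $|\Gamma_{\mathbf x}|$. On the other hand, $L$ has dimension $|W_0|$ and contains the direct sum of the $|W_0|/|\Gamma_{\mathbf x}|$ translates of $L_{\mathbf x}$. Therefore $L$ equals this sum and $L_{\mathbf x}$ is simple, so that $L_{\mathbf x}=\bigotimes_jL_j$. An intertwiner is then determined by its restriction
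$\bigotimes_j(V^*_{x_j})^{\otimes m_j}\to L_{\mathbf x}$, which commutes with the $u_a$ and with $\Gamma_{\mathbf x}$. Proposition \ref{prop:key} now gives \eqref{fact}.
\end{proof}

\subsection{Criterion for simplicity and for the existence of the SoV basis}

\begin{theorem}\label{th:crit}
Let $A$ and $B$ be involutions.

i) Suppose that they have infinitely many common invariant subspaces. Then, for all $\eta\neq0$, $\alpha,\beta$ and $\xi$, the spectrum of $T(\lambda)$ is not simple, and no $\langle S|$ makes \eqref{sov} a basis.

ii) Suppose that they have finitely many common invariant subspaces, and assume \eqref{nonres}. Then $T(\lambda)$ has simple spectrum for every admissible $\xi$. For every separated $\xi$, the co-vectors \eqref{sov} form a basis if and only if $\langle S|$ vanishes on no eigenvector. This excludes at most $n^N$ hyperplanes of $\cH^*$.
\end{theorem}

\begin{proof}
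i) By Lemma \ref{lem:pairs} ii), $V$ contains a direct sum $V'\oplus V''$ of submodules with a common composition factor $V'''$. By Corollary \ref{cor:funct} i), an eigenvalue of $\Theta(\lambda)$ on $V'''^{\otimes N}$ is also one on $V'^{\otimes N}$ and on $V''^{\otimes N}$. It therefore has two independent eigenvectors in $\cH$.

ii) We show that each factor in \eqref{fact} has dimension at most one, using condition (c) of Lemma \ref{lem:pairs}. Suppose first that $V_{x_j}$ is a single Jordan block. Then $V^*_{x_j}$ is generated under $AB$ by one co-vector $f$, which we can take to be an eigenco-vector of $A$ if $x_j=\pm1$. The tensor $f^{\otimes m_j}$ generates $(V^*_{x_j})^{\otimes m_j}$ under $\C[u]$ and spans a one-dimensional representation of $\Gamma_j$. This representation occurs once in the regular representation $L_j$, which gives the bound.

Suppose next that $V_{x_j}$ is a plane as in (c). Then the $u_a$ kill $(V^*_{x_j})^{\otimes m_j}$. As a $\Gamma_j$-module, this space is a sum of $m_j+1$ inequivalent irreducible representations, labelled by the number of sites with $A_a=-1$. Any homomorphism takes values in the common kernel of the $u_a$ in $L_j$, which is irreducible by Lemma \ref{lem:rca}. The bound follows again, so the spectrum is simple.

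Now let $\xi$ be separated. On each plane as in (c), take $A=\mathrm{diag}(1,-1)$ and replace $B=xA$ by
$x\left(\begin{smallmatrix}1&\tau\\0&-1\end{smallmatrix}\right)$.
For $\tau\neq0$ the resulting pairs are mutually conjugate, and they are regular by Lemma \ref{lem:pairs} i). An element of a commutative algebra is determined by its action on a cyclic co-vector. So Theorem \ref{th:det} shows that, for $\tau\ne0$, the monomials $\prod_aT(\xi_a)^{h_a}$ with $0\le h_a<n$ form a basis of $\cB$.

Any polynomial in the coefficients of $T(\lambda)$ thus has an expansion in these monomials. By conjugacy, its coefficients do not depend on $\tau\neq0$, and so the expansion remains valid at $\tau=0$. The monomials therefore span $\cB$ for the original pair. Hence the $n^N$ co-vectors \eqref{sov} form a basis exactly when $\langle S|$ is cyclic.
\end{proof}

\textbf{Remark:} The set of pairs of involutions has one component for each value of $(\tr A,\tr B)$. By i) and Lemma \ref{lem:pairs} ii), no SoV basis exists anywhere on a component with $|\tr A|+|\tr B|>2$, for example for $n=4$ and $\tr A=\tr B=2$. Genericity of the boundary parameters in \cite[Theorem 5.1]{MN19} must therefore be understood within the balanced components.

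\subsection{Residual symmetry and diagonalizability}

For a pair of involutions, $V$ is completely reducible exactly when $AB$ is diagonalizable. In that case we can describe all the degeneracies. This includes diagonal boundary matrices of any signature.

\begin{theorem}\label{th:sym}
Let $A,B$ be involutions with $AB$ diagonalizable, and assume \eqref{nonres}. For every admissible $\xi$, each non-zero eigenspace $\cH_t$ is an irreducible representation of $G$.
\end{theorem}

\begin{proof}
Since $A$ maps $V_x$ onto $V_{1/x}$, the group $G$ is a product of groups $G_x$, one for each set $\{x,x^{-1}\}$ of eigenvalues. Here $G_x=GL(V_x)$ if $x\ne\pm1$, and $G_x$ is the centralizer of $A$ in $GL(V_x)$ otherwise.

The $u_a$ now act by zero on $(V^*_{x_j})^{\otimes m_j}$. By Lemma \ref{lem:rca}, the $j$-th factor of \eqref{fact} is therefore the space of $\Gamma_j$-maps from this tensor power to an irreducible representation. The commutant of $\Gamma_j$ in the tensor power consists of the symmetric tensors over the linear span of $G_{x_j}$, so it is spanned by the $g^{\otimes m_j}$ with $g\in G_{x_j}$. By the double commutant theorem, the $j$-th factor is zero or irreducible under $G_{x_j}$. Thus $\cH_t$ is a non-zero subrepresentation of an irreducible representation of $G$.
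\end{proof}

\begin{corollary}
Let $A,B$ be Hermitian involutions, let $\eta,\alpha,\beta$ be real and non-zero, and let all $\xi_a$ be purely imaginary or zero. Then $T(\lambda)$ is diagonalizable. If $AB$ has $n$ distinct eigenvalues, $T(\lambda)$ has exactly $n^N$ distinct eigenvalues. In general, under \eqref{nonres}, its eigenspaces decompose $\cH$ into irreducible representations of $G$.
\end{corollary}

\begin{proof}
Such $\xi$ are admissible, and $AB$ is unitary. For real $\lambda$, Hermitian conjugation exchanges the two products of $R$-matrices in $T(\lambda)$, so $T(\lambda)$ is Hermitian. Now apply Lemma \ref{lem:pairs} i) and Theorems \ref{th:cyclic} and \ref{th:sym}.
\end{proof}

For free boundaries, $A=B=1$, the parameters $\alpha,\beta$ enter $T(\lambda)$ only through the factor $(\alpha+\lambda)(\beta+\lambda)$, so they can be chosen non-resonant. Hence the transfer matrix of the homogeneous $gl_n$-invariant open chain separates all $gl_n$ multiplets, for every $n$ and $N$.

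\section{Conclusion}

We have replaced the genericity assumptions in the SoV construction of \cite{MN19} by explicit conditions, found the diagonalizable boundary matrices to which the construction applies, and characterized the spectrum in all these cases, for every rank. The results on the spectrum include the homogeneous chain.

Several points remain open. Nilpotent boundary matrices, and the resonant values excluded by \eqref{nonres}, are covered by our simplicity results only for regular pairs. For unbalanced pairs of involutions, where no SoV basis exists, the eigenvalues are described by Proposition \ref{prop:key} but not by explicit functional equations. We have not reduced the vector system \eqref{E0}--\eqref{E2} to a scalar quantum spectral curve of order $n$. Finally, we have not treated the trigonometric reflection algebras.

\appendix

\section{Appendix: Pairs of involutions}

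Here we prove Lemma \ref{lem:pairs}. Put $X=AB$. Both $A$ and $B$ conjugate $X$ to $X^{-1}$, so they map $V_x$ onto $V_{1/x}$. For $x=\pm1$, the nilpotent operator $u=\log(X/x)$ on $V_x$ anticommutes with $A$, and $B=x\,e^{-u/2}Ae^{u/2}$ there. If $\mu_\pm$ is the trace of $A$ on $V_{\pm1}$, it follows that
\begin{equation}\label{mu}
\tr A=\mu_++\mu_-,\qquad\tr B=\mu_+-\mu_- .
\end{equation}
In particular the pair is balanced if and only if $|\mu_+|\le1$ and $|\mu_-|\le1$.

\begin{proof}[Proof of i)]
Let $v_x$ span the eigenline of $X$ with eigenvalue $x$. A co-vector generates $V^*$ under $X$ as soon as it vanishes on no $v_x$. The vectors $v_1$ and $v_{-1}$, when present, are eigenvectors of $(A,B)$ with eigenvalues of the form $(\delta,\delta)$ and $(\delta',-\delta')$. So one of the two involutions, call it $M$, has the same eigenvalue $\delta$ on both. For $x\neq\pm1$, the vectors $v_x$ and $Mv_x$ are independent. Hence $(M+\delta)v_x\ne0$ for all $x$, and a generic co-vector of the form $\langle s|=e(M+\delta)$ is a generating eigenco-vector.
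\end{proof}

\begin{proof}[Proof of ii)]
If (b) fails, $V$ has a subquotient which is a sum of two isomorphic irreducible modules. It then has infinitely many submodules. So (a) implies (b).

Assume (b), and suppose that $\dim\ker(X-x)\ge2$. If $x\neq\pm1$, two independent eigenvectors generate a direct sum of two isomorphic modules, which is excluded. So $x=\pm1$. On $\ker(X-x)$ we have $B=xA$, so by (b) this kernel is a plane on which $A$ has both eigenvalues. Suppose that $V_x$ is larger than this plane. Choose $v\in\ker u^2\setminus\ker u$ with $Av=\delta v$. Then $Auv=-\delta uv$. The span of $v$ and $uv$, and the line of $\ker u$ on which $A=\delta$, are submodules that contradict (b). So (b) implies (c).

An invariant subspace is the sum of its intersections with the $V_x$. Under (c) there are finitely many possibilities for each intersection, so (c) implies (a).

Finally, a single Jordan block with $x=\pm1$ has a basis $v,uv,u^2v,\dots$ on which $A$ has alternating signs. Hence (c) gives $|\mu_\pm|\le1$.
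\end{proof}

\begin{proof}[Proof of iii)]
Let $V'$ be the quotient of $\C[X^{\pm1}]$ by the characteristic polynomial of $AB$, and let $\iota$ be the involution $f(X)\mapsto f(X^{-1})$ of $V'$. The four pairs $\pm(\iota,\iota X)$ and $\pm(X\iota,\iota)$ have product $X$, and are regular by i). Let $\delta_\pm\in\{0,1\}$ be the parity of $\dim V_{\pm1}$. The values of $(\mu_+,\mu_-)$ for these pairs are $\pm(\delta_+,\delta_-)$ and $\pm(\delta_+,-\delta_-)$. Since $(A,B)$ is balanced, its own value is among them.

By \eqref{mu}, one of the four pairs gives the same traces as $(A,B)$ to $A$, to $B$ and to all powers of $X$. Every element of the infinite dihedral group is conjugate to one of these. The two representations thus have the same character, and so the same composition factors.
\end{proof}

\section{Appendix: Simple modules of rational Cherednik algebras}

Write $\sH=\sH(m,x)$ and let $Z$ be its centre. For an irreducible $\Gamma$-module $E$, on which the $u_a$ act by zero, let $\Delta(E)=\sH\otimes_{\C[u]\rtimes\Gamma}E=\C[y]\otimes E$ be the Verma module. We use three published results.

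\begin{itemize}
\item[(1)] The variety $\mathrm{Spec}\,Z$ is smooth under \eqref{nonres}. For the symmetric group this holds whenever $\eta\ne0$ \cite{EG02}. For the group of type $B_m$, with parameter $\eta\neq0$ on transpositions and $c_1$ on sign changes, it is singular if and only if $c_1=j\eta$ for an integer $j$ with $|j|\le m-1$. This criterion is due to Martino; see \cite{BT16}. In our case $c_1=\alpha+x\beta$.
\item[(2)] If $\mathrm{Spec}\,Z$ is smooth, then for each maximal ideal $\mathfrak m\subset Z$ the quotient $\sH/\mathfrak m\sH$ is a matrix algebra, and its simple module is the regular representation of $\Gamma$. Every simple $\sH$-module arises in this way \cite[Theorem 1.7]{EG02}.
\item[(3)] The invariants $\C[y]^\Gamma$ are central. The quotient of $\Delta(E)$ by the invariants without constant term has a simple head, and this head determines $E$ \cite{Gor03}.
\end{itemize}

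\begin{proof}[Proof of Lemma \ref{lem:rca}]
The first statement follows from (1) and (2). The second is essentially contained in Bellamy's study of Verma modules \cite{Bel14}; we give the short argument.

Grade $\sH$ by $\deg y_a=1$ and $\deg u_a=-1$, and let $I_E\subset Z$ be the annihilator of $\Delta(E)$. The module $\Delta(E)$ is generated by its lowest graded piece $E$. So $Z/I_E$ is graded in non-negative degrees, with $\C$ in degree zero. Let $\mathfrak m_E\subset Z$ be the preimage of its part of positive degree. The module $\Delta(E)/\mathfrak m_E\Delta(E)$ is non-zero, and it is semisimple by (2). By (3) it is simple and determines $E$.

Let $\mathbf e$ be the symmetrizer of $\Gamma$. By (2), $\mathbf e\Delta(E)/\mathfrak m_E\mathbf e\Delta(E)$ has dimension one. By the graded Nakayama lemma, $\mathbf e\Delta(E)$ is a cyclic $Z$-module. Let $L'$ be a simple module, killed by the maximal ideal $\mathfrak m$. Then $\Delta(E)/\mathfrak m\Delta(E)$ is a sum of copies of $L'$, and their number is $\dim\mathbf e\Delta(E)/\mathfrak m\mathbf e\Delta(E)\le1$. By Frobenius reciprocity, this number is the multiplicity of $E$ in the common kernel of the $u_a$ in $L'$.

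If both $E$ and $E'$ occur in this kernel, then $I_E+I_{E'}\subset\mathfrak m$. So $Z/(I_E+I_{E'})$ is a non-zero graded quotient of both $Z/I_E$ and $Z/I_{E'}$, which forces $\mathfrak m_E=\mathfrak m_{E'}$. By (2) and (3), $E\simeq E'$. The common kernel is thus zero or irreducible, and it is non-zero when the $u_a$ are nilpotent.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Che84} I.~V. Cherednik, \emph{Factorizing particles on a half line and root systems}, Theor. Math. Phys. \textbf{61} (1984) 977.

\bibitem{Skl88} E.~K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988) 2375.

\bibitem{Nic12} G.~Niccoli, \emph{Non-diagonal open spin-1/2 XXZ quantum chains by separation of variables: complete spectrum and matrix elements of some quasi-local operators}, J. Stat. Mech. (2012) P10025.

\bibitem{FKN14} S.~Faldella, N.~Kitanine and G.~Niccoli, \emph{Complete spectrum and scalar products for the open spin-1/2 XXZ quantum chains with non-diagonal boundary terms}, J. Stat. Mech. (2014) P01011.

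\bibitem{KMN14} N.~Kitanine, J.~M. Maillet and G.~Niccoli, \emph{Open spin chains with generic integrable boundaries: Baxter equation and Bethe ansatz completeness from separation of variables}, J. Stat. Mech. (2014) P05015.

\bibitem{NT26} G.~Niccoli and V.~Terras, \emph{On the gauge invariant boundary condition in open XXZ chains: SoV bases, elementary blocks and overlaps}, arXiv:2608.22365.

\bibitem{BBR26} T.~Bargheer, T.~Batmunkh and P.~Ryan, \emph{Boundary one-point functions in the open XXZ spin chain with generic integrable boundaries}, arXiv:2610.27062.

\bibitem{CYSW15} J.~Cao, W.-L. Yang, K.~Shi and Y.~Wang, \emph{On the complete-spectrum characterization of quantum integrable spin chains via inhomogeneous $T$--$Q$ relation}, arXiv:1409.5303.

\bibitem{CYSW14} J.~Cao, W.-L. Yang, K.~Shi and Y.~Wang, \emph{Nested off-diagonal Bethe ansatz and exact solutions of the $su(n)$ spin chain with generic integrable boundaries}, JHEP \textbf{04} (2014) 143.

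\bibitem{MN19} J.~M. Maillet and G.~Niccoli, \emph{On separation of variables for reflection algebras}, arXiv:1904.00852.

\bibitem{MN18} J.~M. Maillet and G.~Niccoli, \emph{On quantum separation of variables}, J. Math. Phys. \textbf{59} (2018) 091417.

\bibitem{RV19} P.~Ryan and D.~Volin, \emph{Separated variables and wave functions for rational $gl(N)$ spin chains in the companion twist frame}, arXiv:1810.10996.

\bibitem{MTV09} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum}, Commun. Math. Phys. \textbf{288} (2009) 1.

\bibitem{MTV14} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Spaces of quasi-exponentials and representations of the Yangian $Y(gl_N)$}, Transform. Groups \textbf{19} (2014) 861.

\bibitem{CLV22} D.~Chernyak, S.~Leurent and D.~Volin, \emph{Completeness of Wronskian Bethe equations for rational $gl(m|n)$ spin chains}, arXiv:2004.02865.

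\bibitem{Che92} I.~Cherednik, \emph{Quantum Knizhnik--Zamolodchikov equations and affine root systems}, Commun. Math. Phys. \textbf{150} (1992) 109.

\bibitem{Vla15} B.~Vlaar, \emph{Boundary transfer matrices and boundary quantum KZ equations}, arXiv:1408.3364.

\bibitem{Lam08} T.~Lam, \emph{Schubert polynomials for the affine Grassmannian}, J. Amer. Math. Soc. \textbf{21} (2008) 259.

\bibitem{MTV14b} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Bethe algebra of Gaudin model, Calogero--Moser space, and Cherednik algebra}, Int. Math. Res. Not. (2014) 1174.

\bibitem{VZZ19} M.~Vasilyev, A.~Zabrodin and A.~Zotov, \emph{Quantum-classical duality for Gaudin magnets with boundary}, arXiv:1911.11792.

\bibitem{Mac03} I.~G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press (2003).

\bibitem{Dem73} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973) 287.

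\bibitem{Lus89} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989) 599.

\bibitem{EG02} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002) 243.

\bibitem{Che91} I.~Cherednik, \emph{A unification of Knizhnik--Zamolodchikov and Dunkl operators via affine Hecke algebras}, Invent. Math. \textbf{106} (1991) 411.

\bibitem{Opd95} E.~M. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. \textbf{175} (1995) 75.

\bibitem{BE09} R.~Bezrukavnikov and P.~Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. \textbf{14} (2009) 397.

\bibitem{BT16} G.~Bellamy and U.~Thiel, \emph{Cuspidal Calogero--Moser and Lusztig families for Coxeter groups}, J. Algebra \textbf{462} (2016) 197, arXiv:1505.00486.

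\bibitem{Gor03} I.~Gordon, \emph{Baby Verma modules for rational Cherednik algebras}, Bull. London Math. Soc. \textbf{35} (2003) 321.

\bibitem{Bel14} G.~Bellamy, \emph{Endomorphisms of Verma modules for rational Cherednik algebras}, Transform. Groups \textbf{19} (2014) 699, arXiv:1312.7524.

\end{thebibliography}}

\end{document}
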